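\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cJb}{\overline{\mathcal{J}}}

\begin{document}

\title{Classification of the Local Real Forms of the Complex Twisted
N=2 Supersymmetric Toda Chain Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
All local complex conjugations of the complex twisted N=2 supersymmetric
Toda chain hierarchy in real N=1 superspace are determined, with no bound on
their differential order. Up to equivalence there are exactly four: the three
found by O.~Lechtenfeld and A.~Sorin (solv-int/9912010), and a fourth one
which admits no real field configuration. None of them carries an untwisted
N=2 supersymmetry. The classification follows from the group of all
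invertible local symmetries of the hierarchy, which we compute. The same
problem is solved for the KdV-like basis and for the s-Toda, modified NLS
and derivative NLS hierarchies, which have three, four, four and three local
real forms, respectively.
\end{abstract}

\section{Introduction}

The complex twisted $N=2$ supersymmetric Toda chain hierarchy was introduced
in \cite{ls1} as a reduction of the supersymmetric KP hierarchy in $N=1$
superspace. In \cite{ls} Lechtenfeld and Sorin constructed three of its real
forms, showed that these have a twisted $N=2$ supersymmetry, and related the
hierarchy to the s-Toda \cite{anp}, modified NLS \cite{cll} and derivative NLS
\cite{kn} hierarchies. They left open the classification of {\it all} complex
conjugations. As they pointed out, it does not follow from the known real
forms of the flow algebra, and they knew of no algorithm for it.

Similar lists were obtained by direct verification for the $N=4$ Toda chain
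hierarchy \cite{ds,ds2} and for the $N=(1|1)$ Toda lattice hierarchy
\cite{ls2}. In the bosonic theory, Shabat and Yamilov \cite{sy} showed that
lattice shifts act on NLS-type systems as invertible differential
substitutions, and Leznov \cite{lez} connected two conjugations of the NLS
system with the parity of the number of such shifts. To our knowledge, none
of these lists of conjugations has been proved complete. The difficulty is
that a conjugation may contain derivatives of the fields, and no bound on
their order is available.

This letter has three goals. The first is to classify all local real forms of
the twisted $N=2$ Toda chain hierarchy. The second is to determine all its
invertible local symmetries, by an algorithm which lowers their order step by
step. The third is to do the same for the four related hierarchies considered
in \cite{ls}.

We first collect the facts from \cite{ls1,ls} that will be used. The hierarchy
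is generated by the Lax operator $L=Q+vD^{-1}u$, where $v(z,\theta)$ and
$u(z,\theta)$ are even $N=1$ superfields and
\begin{equation}
D=\frac{\partial}{\partial\theta}+\theta\partial,\qquad
Q=\frac{\partial}{\partial\theta}-\theta\partial .
\end{equation}
It consists of even flows $\partial_k\equiv\partial/\partial t_k$, $U_k$ and
odd flows $D_k$, $Q_k$, with $[U_0,D_k]=Q_k$ and $[U_0,Q_k]=D_k$. With a prime
for $\partial=\partial/\partial z$, the lowest even flows are
\begin{gather}
\partial_0(v,u)=(v,-u),\quad \partial_1(v,u)=(v',u'),\quad
U_0(v,u)=\theta D(v,u),\\[1ex]
\begin{split}
\partial_2v&=+v''-2uv(DQv)+(DQv^2u)+v^2(DQu)-2v(uv)^2,\\
\partial_2u&=-u''-2uv(DQu)+(DQu^2v)+u^2(DQv)+2u(uv)^2 .
\end{split}
\label{flow2}
\end{gather}
The three conjugations of \cite{ls}, denoted there by $*$, $\bullet$ and
$\star$, leave $iz$ and $\theta$ fixed and act as
\begin{equation}
\begin{split}
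&\sigma_1(v,u)=(v,-u),\qquad \sigma_2(v,u)=(u,v),\\
&\sigma_3(v,u)=\bigl(-u(QD\ln u+uv),~1/u\bigr).
\end{split}
\label{known}
\end{equation}
They preserve every flow up to sign. In particular, $\sigma_1$ commutes with
$\partial_2$, while $\sigma_2$ and $\sigma_3$ anticommute with it.

We shall work with the components
\begin{equation}
v=q+\theta\chi,\quad u=r+\theta\xi,\qquad
w=\begin{pmatrix}q\\ r\end{pmatrix},\quad
\psi=\begin{pmatrix}\chi\\ \xi\end{pmatrix},
\end{equation}
and write a subscript $t$ for $\partial_2$. The flow $U_0$ counts the degree
in $\psi$. Since $DQ(a+\theta\alpha)=-a'+\theta\alpha'$, eqs.~\p{flow2} become
\begin{equation}
w_t=Ew''+\begin{pmatrix}f_1\\ f_2\end{pmatrix},\qquad
\psi_t=G\psi,\qquad G=E\partial^2+G_1\partial+G_0,
\label{comp}
\end{equation}
where $E=\diag(1,-1)$ and
\begin{gather}
f_1=-2q^2r'-2q^3r^2,\qquad f_2=-2r^2q'+2q^2r^3,
\label{f}\\[1ex]
G_1=\begin{pmatrix}0&2q^2\\ 2r^2&0\end{pmatrix},\quad
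G_0=\begin{pmatrix}4rq'-6q^2r^2&4qq'-4q^3r\\
4rr'+4qr^3&4qr'+6q^2r^2\end{pmatrix}.
\end{gather}
All flows $\partial_k$ are local, and by their Lax representation they have,
at $\psi=0$, the form
\begin{equation}
\partial_kw=\diag\bigl(1,(-1)^{k+1}\bigr)\,w^{(k)}
+\text{terms of lower order}.
\label{lead}
\end{equation}

\section{All local real forms of the complex twisted N=2 Toda chain hierarchy}

A completeness statement needs a precise class of conjugations and a precise
notion of equivalence, so we begin with these.

A {\it local function} is a polynomial in $\psi,\psi',\dots$ whose
coefficients are complex analytic functions of $z$ and of finitely many of the
variables $w,w',\dots$, on a connected domain. This covers the components of
any analytic expression in $z$, $\theta$, $u$, $v$ and finitely many of their
$D$- and $Q$-derivatives. Neither rationality nor a definite length dimension
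is assumed. Identities between analytic functions extend from any subdomain,
so we shrink domains whenever convenient.

A {\it substitution} $\varphi$ replaces $w$ and $\psi$ by local functions of
the same parity, fixes $z$ and commutes with $\partial$. We regard it as a map
on local functions, so that
$(\varphi_1\varphi_2)(h)=\varphi_1(\varphi_2(h))$. It is {\it invertible} if
it has an inverse of the same kind. Let $\mathfrak h$ be the complex linear
span of $U_0$ and all $\partial_k$, $k\ge0$. A {\it symmetry} is an invertible
substitution such that
\begin{equation}
\partial_2\,\varphi=\varphi X\qquad\text{for some } X\in\mathfrak h .
\label{defsym}
\end{equation}
A {\it local complex conjugation} is an antilinear involution $\sigma$ which
replaces $w$ and $\psi$ by local functions of the same parity, reverses the
order of factors, and obeys
\begin{equation}
\sigma(iz,\theta)=(iz,\theta),\qquad
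\sigma\partial=-\partial\sigma,\qquad
\sigma\partial_2\sigma\in\mathfrak h .
\label{defconj}
\end{equation}
The conjugations $\sigma$ and $\varphi\sigma\varphi^{-1}$, with $\varphi$ a
symmetry, are called equivalent, and a {\it local real form} is an equivalence
class. Note that \p{defsym} and \p{defconj} constrain only the second flow.
Consistency with the other flows will come out automatically.

The following symmetries are known \cite{ls1,ls}: the rescalings
\begin{equation}
S_\lambda(v,u)=(\lambda v,\lambda^{-1}u),\qquad
R_\mu(w,\psi)=(w,\mu\psi),\qquad \lambda,\mu\in\mathbb C\setminus\{0\},
\end{equation}
generated by $\partial_0$ and $U_0$, the Darboux transformation
$T=\sigma_2\sigma_3$, and the reflection $I=\sigma_2\sigma_1$,
\begin{equation}
T(v,u)=\bigl(v(QD\ln v-uv),~1/v\bigr),\qquad I(v,u)=(u,-v).
\end{equation}
The maps $S_\lambda$, $R_\mu$ and $T$ commute with each other and with
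$\partial_2$, whereas $I$ anticommutes with $\partial_2$. Put
$A_{\lambda,\mu,k}=S_\lambda R_\mu T^k$. Acting on $v$ and $u$, and using that
$QD$ changes sign under conjugation, one finds
\begin{equation}
\begin{split}
&\sigma_1A_{\lambda,\mu,k}\,\sigma_1=A_{(-1)^k\bar\lambda,\,\bar\mu,\,k},\\
&\sigma_2A_{\lambda,\mu,k}\,\sigma_2=A_{1/\bar\lambda,\,\bar\mu,\,-k},
\qquad I^2=S_{-1}.
\end{split}
\label{rel}
\end{equation}

Our first result is that there are no other symmetries. {\it Every symmetry
can be written in exactly one way as}
\begin{equation}
\varphi=S_\lambda R_\mu T^kI^\epsilon,\qquad
\lambda,\mu\in\mathbb C\setminus\{0\},\quad k\in\mathbb Z,\quad
\epsilon\in\{0,1\}.
\label{group}
\end{equation}
This is proved in Section 3. Here we derive the classification from it.

{\it The local complex conjugations of the hierarchy are precisely}
\begin{align}
&A_{\lambda,\mu,0}\,\sigma_1, && |\lambda|=|\mu|=1,
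\label{fam1}\\
&A_{\lambda,\mu,k}\,\sigma_2, && \lambda\in\mathbb R\setminus\{0\},\quad
|\mu|=1,\quad k\in\mathbb Z .
\label{fam2}
\end{align}
{\it They define exactly four real forms, represented by $\sigma_1$,
$\sigma_2$, $\sigma_3$ and}
\begin{equation}
\sigma_4(v,u)=\bigl(u(QD\ln u+uv),~-1/u\bigr).
\label{sigma4}
\end{equation}

Indeed, if $\sigma$ is a local conjugation, then $\sigma\sigma_1$ is a
symmetry. By \p{group} and $I\sigma_1=\sigma_2$, the map $\sigma$ equals
$A_{\lambda,\mu,k}\sigma_1$ or $A_{\lambda,\mu,k}\sigma_2$. All these maps obey
\p{defconj}, and \p{rel} gives their squares,
\begin{equation}
(A_{\lambda,\mu,k}\sigma_1)^2=A_{(-1)^k|\lambda|^2,\,|\mu|^2,\,2k},\qquad
(A_{\lambda,\mu,k}\sigma_2)^2=A_{\lambda/\bar\lambda,\,|\mu|^2,\,0}.
\end{equation}
The involutions among them are therefore \p{fam1} and \p{fam2}.

The two families cannot mix under equivalence, because the first commutes with
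$\partial_2$ and the second anticommutes with it. In the first family, the
equivalence defined by $A_{\nu,\rho,0}$ multiplies $\lambda$ by $\nu/\bar\nu$
and $\mu$ by $\rho/\bar\rho$. Hence this family is the single class of
$\sigma_1$. In the second family, \p{rel} and
$I\sigma_2I^{-1}=S_{-1}\sigma_2$ show that the equivalences act as
\begin{equation}
\begin{split}
A_{\nu,\rho,j}:&\quad(\lambda,\mu,k)\mapsto
(|\nu|^2\lambda,~\mu\rho/\bar\rho,~k+2j),\\
I:&\quad(\lambda,\mu,k)\mapsto((-1)^{k+1}/\lambda,~\mu,~-k).
\end{split}
\label{moves}
\end{equation}
The first line brings the parameters to $\lambda=\pm1$, $\mu=1$ and
$k\in\{0,-1\}$. For even $k$ the second line reverses the sign of $\lambda$,
which leaves the single class of $\sigma_2$. For odd $k$ both lines preserve
this sign, which leaves the two classes of $\sigma_3=T^{-1}\sigma_2$ and
$\sigma_4=S_{-1}\sigma_3$. The parity of $k$ is invariant, so the four classes
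are distinct.

We close this section with three consequences.

First, $S_\lambda$, $R_\mu$, $T$, $\sigma_1$ and $\sigma_2$ preserve the linear
span of all even and odd flows. Thus a local conjugation consistent with the
second flow is consistent with the entire hierarchy.

Second, {\it exactly the three real forms of \cite{ls} admit real field
configurations}, that is, fields on the line $iz\in\mathbb R$ whose complex
conjugates are given by $\sigma$. For $\sigma_1$ and $\sigma_2$ one may take
$(v,u)=(0,0)$, and for $\sigma_3$ one may take $(v,u)=(0,1)$. For $\sigma_4$
the reality condition contains $|r|^2=-1$. The forms $\sigma_3$ and $\sigma_4$
differ in the same way as the real conics $x^2+y^2=\pm1$.

Third, {\it no local real form has an untwisted $N=2$ supersymmetry}. Such a
form would interchange the generators $Q_1+D_1$ and $Q_1-D_1$, up to factors,
and reverse the sign of $U_0$. But all conjugations \p{fam1}--\p{fam2} commute
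with $U_0$. Since $[U_0,Q_1\pm D_1]=\pm(Q_1\pm D_1)$, they map each of the two
generators to a multiple of itself.

\section{The group of invertible local symmetries}

We prove \p{group} in five steps, multiplying a given symmetry $\varphi$ from
the right by known ones until the identity is reached. The first step is a
standard device of the symmetry approach to NLS-type systems \cite{msy}. The
second is the central one; it is similar in spirit to the degree reduction for
polynomial automorphisms of the plane \cite{jung}. The fifth is a symbol
argument of the type used by Gessler \cite{ges} (see also \cite{kkv}).

\paragraph{Step 1: the leading coefficient.}
Since $\varphi$ preserves parity, setting $\psi=0$ gives an invertible bosonic
substitution $w\mapsto\tilde w=(\tilde q,\tilde r)^T$. Its Fr\'echet derivative
\begin{equation}
M=\sum_{j=0}^mM_j\partial^j,\qquad
M_j=\frac{\partial\tilde w}{\partial w^{(j)}},\qquad M_m\neq0,
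\end{equation}
is a $2\times2$ matrix differential operator, whose entries we denote by
$M^{ab}$. By the chain rule, $M$ has an inverse which is again a differential
operator. We call $m$ the order of $\varphi$. We shall repeatedly use that
orders add in a product of nonzero operators if one factor has a nonsingular
leading coefficient.

Write $X=\sum_kc_k\partial_k+eU_0$. Apply \p{defsym} to $w$, set $\psi=0$ and
linearize. The result is
\begin{equation}
M_t+MF=\widetilde FM,
\label{inter}
\end{equation}
where $F=E\partial^2+\dots$ is the Fr\'echet derivative of $w_t$, and
$\widetilde F$ is that of $Xw|_{\psi=0}$, evaluated at $\tilde w$. The left side
has order exactly $m+2$, so some $c_k$ is nonzero. If $c_n$ is the last nonzero
one, the right side has order exactly $m+n$ by \p{lead}. Hence $n=2$ and
\begin{equation}
M_mE=c_2EM_m .
\end{equation}
This forces $c_2=\pm1$. Replacing $\varphi$ by $\varphi I$ if necessary, we
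assume from now on that $c_2=1$. Then {\it the leading coefficient $M_m$ is
diagonal.}

\paragraph{Step 2: lowering the order.}
{\it If $m\ge1$, then $\varphi T$ or $\varphi T^{-1}$ has order less than $m$.}

With Section 5 in mind, we prove this using only the following properties of
the symmetry $T$, which commutes with $\partial_2$ and preserves
$\mathfrak h$:
\begin{itemize}
\item[(a)] $T(r)$ depends only on $q$, and $T(q)$ depends only on
$r,q,\dots,q^{(d)}$ and does involve $q^{(d)}$. The same holds for $T^{-1}$
with $q$ and $r$ interchanged.
\item[(b)] Either $d=1$, or $d=2$ and
$\partial f_1/\partial r'=\partial f_2/\partial q'=0$.
\end{itemize}
In the present case $d=1$, because
\begin{equation}
T(q,r)=(q'-q^2r,~1/q),\qquad T^{-1}(q,r)=(1/r,~-r'-qr^2).
\end{equation}

Let $m\ge1$. Then $\ord M^{-1}\ge1$ as well, and $MM^{-1}=1$ shows that $M_m$
is singular. Thus $M_m=\diag(\alpha,0)$ or $M_m=\diag(0,\alpha)$ with
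$\alpha\ne0$. We treat the first case. The second follows by interchanging
$q$ with $r$ and $T$ with $T^{-1}$.

We claim that, for $1\le j\le m$,
\begin{equation}
\ord M^{21},\ \ord M^{22}\le m-j\quad\Longrightarrow\quad \ord M^{22}<m-j,
\label{key}
\end{equation}
where $\ord0=-\infty$. Otherwise the operator $N=\diag(1,\partial^j)M$ would
have order $m$ and a triangular, nonsingular leading coefficient. Then
$\diag(1,\partial^j)=NM^{-1}$ would have order $m+\ord M^{-1}>j$, which is
absurd.

The hypothesis of \p{key} holds for $j=1$. If $d=2$, it also holds for $j=2$.
To see this, let $\gamma$ be the coefficient of $\partial^{m-1}$ in $M^{21}$.
By (b), the terms of order $m+1$ in the $(2,1)$ entry of \p{inter} give
$\gamma=-\gamma$. Together with \p{key} for $j=1$, this shows that the second
row of $M$ has order at most $m-2$. That row is nonzero, so $m\ge2$. For both
values of $d$ we conclude that
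\begin{equation}
\ord M^{21}\le m-d,\qquad \ord M^{22}<m-d .
\label{row}
\end{equation}

Now consider $\varphi T^{-1}$. By (a) it sends $q$ to a function of $\tilde r$,
whose order is less than $m$. It sends $r$ to a function of
$\tilde q,\tilde r,\dots,\tilde r^{(d)}$. By \p{row} and the form of $M_m$,
this function has order at most $m$ and does not contain $r^{(m)}$. So in the
Fr\'echet derivative of $\varphi T^{-1}$ the coefficient of $\partial^m$ has
zero diagonal. If it were nonzero, it would be the leading coefficient of a
symmetry with $c_2=1$, and hence diagonal by Step 1. Therefore it vanishes, and
the order has dropped.

\paragraph{Step 3: order zero.}
After finitely many repetitions of Step 2 we have $m=0$. As $M$ is diagonal,
$\tilde q=\tilde q(z,q)$ and $\tilde r=\tilde r(z,r)$. Condition \p{defsym}
then reads
\begin{equation}
\tilde q_t=\tilde q''+\tilde f_1+c_1\tilde q'+c_0\tilde q,\qquad
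\tilde r_t=-\tilde r''+\tilde f_2+c_1\tilde r'-c_0\tilde r,
\label{point}
\end{equation}
where $\tilde f_a$ is $f_a$ evaluated at $\tilde w$. The $f_a$ have degree one
in $w'$. Hence the terms $q'^2$ in the first equation and $r'^2$ in the second
show that
\begin{equation}
\tilde q=\lambda(z)q+\alpha(z),\qquad \tilde r=\kappa(z)r+\beta(z),\qquad
\lambda\kappa\neq0 .
\label{affine}
\end{equation}
The coefficient of $r'$ in the first equation and that of $q'$ in the second
give
\begin{equation}
\lambda q^2=\kappa(\lambda q+\alpha)^2,\qquad
\kappa r^2=\lambda(\kappa r+\beta)^2,
\label{coeff}
\end{equation}
so $\alpha=\beta=0$ and $\lambda\kappa=1$. It follows that
\begin{equation}
\tilde f_1=\lambda f_1+2\lambda'q^2r .
\label{cubic}
\end{equation}
Nothing in \p{point} can cancel the last term, so $\lambda$ is constant.
Multiplying $\varphi$ by $S_\lambda^{-1}$, we arrive at $\tilde w=w$ and
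$X=\partial_2+eU_0$.

\paragraph{Step 4: terms linear in the fermions.}
Let $B\psi$ be the part of $\varphi(\psi)$ of degree one in $\psi$, where
$B=\sum_{j=0}^nB_j\partial^j$ and $B_n\ne0$. {\it Then $e=0$ and $B$ is a
constant multiple of the unit matrix.} The proof uses only that $f_1$, $f_2$,
$G_0$, $G_1$ are polynomials in $w,w'$ without constant term, and that
$G^{12}\ne0$.

The inverse substitution provides a differential operator $B^{-1}$. The part of
\p{defsym} of degree one is
\begin{equation}
[G,B]=B_t-eB,
\label{Beq}
\end{equation}
and $B^{-1}$ obeys the same equation with $e$ replaced by $-e$. For
$-1\le j\le n$, the coefficient of $\partial^{j+2}$ in \p{Beq} has the form
\begin{equation}
[E,B_j]+2EB_{j+1}'+[G_1,B_{j+1}]=P_j .
\label{recur}
\end{equation}
Here $B_i=0$ unless $0\le i\le n$, and $P_j$ is linear in the $B_i$ with
$i\ge j+2$ and their derivatives, with polynomial coefficients. The diagonal of
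$[G_1,B_{j+1}]$ involves only the off-diagonal part of $B_{j+1}$. Thus
\p{recur} for $j=n$ and $j=n-1$ shows that $B_n$ is diagonal and constant.

Next, all $B_j$ are polynomials in $w,w',\dots$, with coefficients that may
depend on $z$. Suppose this is known for the $B_i$ with $i>j$. Then \p{recur}
gives it for the off-diagonal part of $B_j$. The diagonal of \p{recur}, with
$j$ replaced by $j-1$, gives it for the derivative of the diagonal part of
$B_j$. Finally, a local function $h$ is polynomial whenever $h'$ is. This is
because the identity
\begin{equation}
\frac{\partial h}{\partial w^{(i-1)}}=\frac{\partial h'}{\partial w^{(i)}}
-\Bigl(\frac{\partial h}{\partial w^{(i)}}\Bigr)',\qquad i\ge1,
\end{equation}
shows, by descending induction, that all $\partial h/\partial w^{(i)}$ are
polynomial. The same reasoning applies to $B^{-1}$.

We may therefore put $w\equiv0$ in both $B$ and $B^{-1}$. This yields an
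invertible differential operator $B^\circ$ with
\begin{equation}
(E\partial^2+e)B^\circ=B^\circ E\partial^2 .
\end{equation}
In each off-diagonal entry the leading terms of the two sides have opposite
signs, so these entries of $B^\circ$ vanish. The diagonal entries are then
invertible scalar differential operators and have order zero. But the constant
matrix $B_n$ survives in $B^\circ$. Hence $n=0$, and $B$ is a constant
invertible diagonal matrix. The $(1,1)$ entry of \p{Beq} now gives $e=0$, and
the $(1,2)$ entry gives $B^{11}=B^{22}\equiv\mu$. Multiplying $\varphi$ by
$R_\mu^{-1}$, we arrive at $B=1$ and $X=\partial_2$.

\paragraph{Step 5: terms of higher degree in the fermions.}
{\it The remaining symmetry is the identity.} Suppose it is not, and let
$p\ge2$ be the lowest degree in $\psi$ occurring in $\varphi(w)-w$ or
$\varphi(\psi)-\psi$. Let $h\neq0$ be the column of terms of this degree. It
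belongs to $\varphi(w)$ for even $p$ and to $\varphi(\psi)$ for odd $p$. In
degree $p$, the equation $\partial_2\varphi=\varphi\partial_2$ reads $h_t=Fh$
or $h_t=Gh$, respectively. Both operators have the form $E\partial^2+\dots$
with purely bosonic coefficients.

Let $\hat h$ be the part of $h$ with the largest total number $s$ of
derivatives on the fermions. Terms with $s+2$ such derivatives arise in only
two ways: by replacing one factor $\psi^{(i)}$ of $\hat h$ by $E\psi^{(i+2)}$ in
$h_t$, or by letting both derivatives in $Eh''$ act on the fermions of $\hat h$.
Both operations preserve the degrees in $\chi$ and $\xi$ separately.

Take a nonzero part of one component of $\hat h$, of degree $l$ in $\chi$ and
$p-l$ in $\xi$. Represent it by its symbol $H(k_1,\dots,k_p)\ne0$, obtained by
writing $k_a^i$ for the $i$-th derivative of the $a$-th factor and
antisymmetrizing within each of the two groups of factors. The terms with
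$s+2$ derivatives give
\begin{equation}
\Bigl[\,\sum_{a\le l}k_a^2-\sum_{a>l}k_a^2\mp(k_1+\dots+k_p)^2\Bigr]H=0 .
\end{equation}
The bracket contains $\mp2k_1k_2$ and is a nonzero polynomial. Hence $H=0$,
a contradiction.

Together with \p{rel}, the five steps bring every symmetry to the form
\p{group}. This form is unique. The sign of $c_2$ determines $\epsilon$. By (a)
and the chain rule, for $k>0$ the Fr\'echet derivative of $T^k$ has order $dk$,
with leading coefficient of the form $\diag(\alpha,0)\ne0$. So no nontrivial
power of $T$ is a rescaling, and $k$, $\lambda$, $\mu$ are determined as well.

\section{Real forms in the KdV-like basis and in twisted N=2 superspace}

The KdV-like superfields $J=uv+QD\ln u$ and $\overline J=-uv$ of \cite{ls}
do not determine $u$ and $v$ by local formulae. Their real forms must therefore
be classified separately.

As shown in \cite{ls}, the components of $J$ and $\overline J$ coincide, up to
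a sign, with those of two twisted chiral $N=2$ superfields $\cJ$ and $\cJb$
obeying
\begin{equation}
\cJb_t=(\cJb\,'-2\cJ\cJb-\cJb^{\,2})',\qquad
\cJ_t=(-\cJ'-2\cJ\cJb-\cJ^2)' .
\label{kdv}
\end{equation}
On these superfields $\partial_0$ and $S_\lambda$ act trivially, and up to
$R_{-1}$ one has
\begin{equation}
\begin{split}
&\sigma_1(\cJ,\cJb)=-(\cJ,\cJb),\qquad
\sigma_2(\cJ,\cJb)=\bigl(\cJ-(\ln\cJb)',~\cJb\bigr),\\
&\sigma_3(\cJ,\cJb)=(\cJb,\cJ),\qquad\quad
T(\cJ,\cJb)=\bigl(\cJb,~\cJ-(\ln\cJb)'\bigr).
\end{split}
\label{kdvconj}
\end{equation}
{\it In this basis the symmetries are exactly the maps $R_\mu T^kI^\epsilon$,
and there are exactly three local real forms, represented by $\sigma_1$,
$\sigma_2$ and $\sigma_3$.}

To prove this, denote the components of $\cJb$ by $q,\chi$ and those of $\cJ$
by $r,\xi$. The flows with $k\geq1$ again have the form \p{lead}, and
eqs.~\p{kdv} have the form \p{comp} with
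\begin{equation}
f_1=-(2qr+q^2)',\qquad f_2=-(2qr+r^2)',\qquad G=F .
\end{equation}
Moreover, $T(q,r)=(r-q'/q,\,q)$ and $T^{-1}(q,r)=(r,\,q+r'/r)$ satisfy (a) and
(b) with $d=1$. So Section 3 applies, except for the calculation after
\p{affine}. Eqs.~\p{coeff} are replaced by
\begin{equation}
\lambda q=\kappa(\lambda q+\alpha),\qquad \kappa r=\lambda(\kappa r+\beta),
\end{equation}
which give $\lambda=\kappa=1$ and $\alpha=\beta=0$. This establishes the form
of the symmetries. The derivation in Section 2 now holds with the parameter
$\lambda$ omitted. The family \p{fam1} is one class, and the family \p{fam2}
splits into two according to the parity of $k$. The forms $\sigma_3$ and
$\sigma_4$ of the original basis induce the same form here.

\section{Real forms of the s-Toda, modified NLS and derivative NLS hierarchies}

The relations of these three hierarchies to the Toda chain hierarchy \cite{ls}
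are nonlocal, so they need not preserve the number of local real forms. The
second flows are
\begin{align}
\Phi_t&=\Phi''-2\Phi^2\Psi'-2\Phi^3\Psi^2, &
\Psi_t&=-\Psi''-2\Psi^2\Phi'+2\Phi^2\Psi^3,
\label{stoda}\\
b_t&=b''+2b\bar b\,b', & \bar b_t&=-\bar b''+2b\bar b\,\bar b',
\label{mnls}\\
g_t&=(g'+2g^2\bar g)', & \bar g_t&=(-\bar g'+2g\bar g^2)',
\label{dnls}
\end{align}
where barred superfields are independent of unbarred ones. Each superfield has
one even and one odd component. In this section $(v,u)$ stands for any of the
pairs $(\Phi,\Psi)$, $(b,\bar b)$, $(g,\bar g)$. In components, all three
systems have the form \p{comp} with $G=F$, and their higher flows have the form
\p{lead}.

We define $S_\lambda$, $R_\mu$, $\sigma_1$, $\sigma_2$ and $I$ by the same
formulae as before. The Darboux transformations of \p{stoda}, \p{mnls} and
\p{dnls} are the lattice shifts (cf.\ \cite{anp,ls,sy})
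\begin{align}
T(v,u)&=(v'-v^2u,~1/v),
\label{T1}\\
T(v,u)&=\bigl(v(uv+v''/v'-v'/v),~1/v\bigr),
\label{T2}\\
T(v,u)&=(u+v'/v^2,~v),
\label{T3}
\end{align}
respectively. In each case $\sigma_1T\sigma_1=S_{-1}T$ and
$\sigma_2T\sigma_2=T^{-1}$, so the relations \p{rel} remain valid.

These maps preserve each $\partial_k$ up to sign, for the following reason.
All three hierarchies project onto that of Section 4 by
\begin{equation}
\cJ=u'/u+\delta\,uv,\qquad \cJb=-uv,
\end{equation}
with $\delta=1,0,-1$, respectively \cite{ls}. Under this projection $\sigma_1$,
$\sigma_2$, \p{T1} and \p{T3} become the maps of the same name in \p{kdvconj},
and \p{T2} becomes $T^2$. A flow is fixed by its projection up to a multiple of
$\partial_0$, and for $k\ge1$ such a term is excluded by length dimension. The
case $k=0$ is immediate.

{\it For each of the three hierarchies the symmetries are exactly the maps
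\p{group}. The s-Toda and modified NLS hierarchies have exactly four local real
forms, and the derivative NLS hierarchy has exactly three. They are represented
by $\sigma_1$, $\sigma_2$ and, respectively,}
\begin{align}
(\Phi,\Psi)&\mapsto\pm\bigl(-\Psi'-\Phi\Psi^2,~1/\Psi\bigr),
\label{new1}\\
(b,\bar b)&\mapsto\pm\bigl(\bar b\,(b\bar b-\bar b''/\bar b'+\bar b'/\bar b),
~1/\bar b\bigr),
\label{new2}\\
(g,\bar g)&\mapsto\bigl(g,~\bar g+g'/g^2\bigr).
\label{new3}
\end{align}

Indeed, properties (a) and (b) hold with $d=1$ for \p{T1} and \p{T3}, and with
$d=2$ for \p{T2}. Also $G^{12}\neq0$ in all cases. So only the calculation
after \p{affine} has to be checked. For \p{stoda} and \p{dnls} it gives
\p{coeff} again. For \p{mnls}, the coefficient of $q'$ in the first equation
\p{point} shows that $\tilde q\tilde r-qr$ depends on $z$ only, which also
forces $\alpha=\beta=0$ and $\lambda\kappa=1$. In all three cases \p{cubic}
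then holds, so $\lambda$ is constant and \p{group} follows.

The maps \p{T1} and \p{T2} commute with $S_\lambda$. For them the derivation in
Section 2 is unchanged, and the two classes with odd $k$ are those of
$S_{\pm1}\sigma_2T$. These are \p{new1} and \p{new2}; as before, the lower sign
admits no real configuration.

The map \p{T3} instead obeys $TS_\lambda=S_{1/\lambda}T$. The square of
$A_{\lambda,\mu,k}\sigma_1$ still contains $T^{2k}$, so the first family is
unchanged. In the second family the parity of $k$ is still invariant, since the
equivalence defined by $T$ sends $(\lambda,\mu,k)$ to $(1/\lambda,\mu,k+2)$.
Even $k$ gives the single class of $\sigma_2$, as before. For odd $k$ we now
have
\begin{equation}
\begin{split}
&(A_{\lambda,\mu,k}\sigma_2)^2=A_{|\lambda|^2,\,|\mu|^2,\,0},\\
&A_{\nu,\rho,0}\,(A_{\lambda,\mu,k}\sigma_2)\,A_{\nu,\rho,0}^{-1}
=A_{\lambda\nu/\bar\nu,\,\mu\rho/\bar\rho,\,k}\,\sigma_2 .
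\end{split}
\end{equation}
Thus $\lambda$ and $\mu$ are phases and can be removed. What remains is the
single class of $T\sigma_2$, which is \p{new3}.

Finally, Steps 1--3 do not involve the fermions. The same lists therefore
classify the local real forms of the purely bosonic hierarchies
\p{kdv} and \p{stoda}--\p{dnls}.

\section{Conclusion}

We have solved the classification problem raised in \cite{ls} for local
conjugations of arbitrary order. The invertible local symmetries of the twisted
$N=2$ Toda chain hierarchy are generated by two rescalings, one reflection and
the Darboux transformation, and Section 3 gives an algorithm which factorizes
any of them. As a result the hierarchy has exactly four local real forms, all
with twisted $N=2$ supersymmetry. The three previously known ones are
inequivalent under every local symmetry, and they are the only ones with real
field configurations. The KdV-like basis and the derivative NLS hierarchy have
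three local real forms each, and the s-Toda and modified NLS hierarchies have
four each. Locality enters through the finiteness of the order in Step 2, and
we make no claim about conjugations containing $\partial^{-1}$.

\end{document}
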